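\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal fractional Hardy inequalities]{Optimal Hardy inequalities for fractional powers of the Laplace-Beltrami operator on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Riemannian symmetric space of noncompact type and every positive power of the Laplace-Beltrami operator, we prove a Poincar\'e-Hardy inequality whose weight cannot be enlarged. Next, we show that the homogeneous and non-homogeneous fractional Hardy inequalities hold on these spaces with the sharp Euclidean constants. Finally, we treat the shifted Laplacian. Under a condition on the root multiplicities, its best Hardy constant is the Euclidean one in dimension $\min\{n,\nu\}$, where $n$ is the dimension and $\nu$ the pseudo-dimension. Without this condition the formula can fail.
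\end{abstract}

\maketitle

\section{Introduction}

On Euclidean spaces the best constants in Hardy's inequalities for the fractional Laplacian are known. For an integer $d\geq 2$ and $0<\sigma<d/2$, let
\[
C_{d,\sigma}=4^\sigma\frac{\Gamma\left(\frac{d+2\sigma}{4}\right)^2}{\Gamma\left(\frac{d-2\sigma}{4}\right)^2},\qquad
B_{d,\sigma}=4^\sigma\frac{\Gamma\left(\frac d2+\sigma\right)}{\Gamma\left(\frac d2-\sigma\right)}.
\]
Both increase with $d$, and $C_{d,1}=(d-2)^2/4$. Consider the homogeneous and the non-homogeneous weights
\[
w_{d,0}(r)=\frac{C_{d,\sigma}}{r^{2\sigma}},\qquad w_{d,y}(r)=\frac{B_{d,\sigma}\,y^{2\sigma}}{(y^2+r^2)^{2\sigma}}\quad (y>0).
\]
For each $y\geq 0$ one has
\begin{equation}\label{eucl}
\langle(-\Delta_{\R^d})^\sigma f,f\rangle\geq\int_{\R^d}w_{d,y}(|x|)\,|f(x)|^2\,dx,\qquad f\in H^\sigma(\R^d),
\end{equation}
and the constant is sharp. See \cite{He,Y,FLS} for $y=0$; the case $y>0$ is a consequence of \cite{Li}.

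On manifolds, sharp results are available mainly for differential operators. We refer to \cite{C,Ng} for Cartan-Hadamard manifolds. Berchio, Ganguly and Grillo \cite{BGG} added a sharp Hardy term to the Poincar\'e inequality on real hyperbolic space, and this was developed further in \cite{BGGP} and, for harmonic manifolds, in \cite{FP}. Devyver, Fraas and Pinchover \cite{DFP} constructed optimal Hardy weights for general second order operators. For fractional Laplacians on graphs, optimal weights were recently obtained by Hake, Keller and Pogorzelski \cite{HKP1,HKP2}.

Let $X$ be a Riemannian symmetric space of noncompact type, of dimension $n$ and pseudo-dimension $\nu$. Let $\Delta$ be its Laplace-Beltrami operator and let
\[
L=-\Delta-|\rho|^2
\]
be the shifted Laplacian, whose spectrum is $[0,\infty)$. The notation is explained in Section 2. The following fractional Hardy inequalities are Theorems 1.1 and 1.2 of \cite{BP}.

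\begin{thm}[Bhowmik; Pusti]\label{thm-BP}
For $0<\sigma<1$ there is $c>0$ such that $\langle(-\Delta)^\sigma F,F\rangle\geq c\int_X w|F|^2dx$ for $F\in C_c^\infty(X)$ and for each of the weights
\[
w=\max\{|x|^{-2\sigma},|x|^{-\sigma}\},\qquad w=y^{2\sigma}\max\{(y^2+|x|^2)^{-2\sigma},(y^2+|x|^2)^{-\sigma}\}\quad(y>0).
\]
\end{thm}

The non-homogeneous inequality is deduced in \cite{BP} from a sharp one whose weight is a quotient of Poisson kernels, but the constant $c$ is not determined. Later work includes Stein-Weiss inequalities \cite{KKR,KRZ}, Pitt inequalities \cite{RR}, and a Poincar\'e-Sobolev inequality for $(-\Delta)^\sigma-|\rho|^{2\sigma}$ \cite{BrP}. In particular, the range of validity of Hardy's inequality is known from \cite{KRZ}, where the question of the optimal constant is explicitly left aside.

\begin{thm}[Kumar; Ruzhansky; Zhang]\label{thm-KRZ}
The inequality $\langle(L+\zeta^2)^\sigma F,F\rangle\geq c\int_X|x|^{-2\sigma}|F|^2dx$ holds with some $c>0$ exactly for $0<\sigma<n/2$ when $\zeta>0$, and exactly for $0<\sigma<\min\{n,\nu\}/2$ when $\zeta=0$.
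\end{thm}

Our first goal is an unimprovable form of Theorem \ref{thm-BP}. It contains the full spectral gap, and it holds for every space and every power.

\begin{thm}\label{thm-PH}
Let $\sigma>0$. There is a positive continuous function $\cW_\sigma$ on $X\setminus\{o\}$, given by \eqref{def-W} with $\zeta=|\rho|$, such that
\begin{equation}\label{PH}
\langle(-\Delta)^\sigma F,F\rangle\geq|\rho|^{2\sigma}\int_X|F|^2\,dx+\int_X\cW_\sigma|F|^2\,dx,\qquad F\in H^\sigma(X).
\end{equation}
It has the following properties.
\begin{enumerate}
\item As $|x|\to\infty$, uniformly in all directions,
\[
\cW_\sigma(x)\sim\sigma|\rho|^{2\sigma-2}\,\frac{(\nu-2)^2}{4|x|^2}.
\]
If $\sigma<n/2$, then $\cW_\sigma(x)\sim C_{n,\sigma}|x|^{-2\sigma}$ as $x\to o$. If $\sigma\geq n/2$, then $\cW_\sigma$ is bounded.
\item If \eqref{PH} holds with a weight $w\geq\cW_\sigma$ in place of $\cW_\sigma$, then $w=\cW_\sigma$ almost everywhere.
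\item Let $\epsilon>0$. Then \eqref{PH} fails for every weight $w\geq0$ with $w\geq(1+\epsilon)\cW_\sigma$ outside a compact set. If $\sigma<n/2$, it also fails for every $w\geq 0$ with $w\geq(1+\epsilon)\cW_\sigma$ near $o$.
\end{enumerate}
\end{thm}

\begin{rem}
The weights in Theorem \ref{thm-BP} are at most $1+|x|^{-2\sigma}$, so that theorem follows from \eqref{PH}. Properties (2) and (3) are the criticality and the optimality near the ends considered in \cite{DFP}. For $\sigma=1$ in rank one, the coefficient at infinity is the constant $1/4$ of \cite{BGG,FP}.
\end{rem}

Our second goal is to find the best constants for the Euclidean weights themselves. The choice $\zeta=|\rho|$ below gives the operator $(-\Delta)^\sigma$.

\begin{thm}\label{thm-E}
Let $0<\sigma<n/2$ and $\zeta^2\geq|\rho|^2/3$. Then for all $F\in H^\sigma(X)$ and $y>0$,
\begin{align*}
\langle(L+\zeta^2)^\sigma F,F\rangle&\geq C_{n,\sigma}\int_X\frac{|F(x)|^2}{|x|^{2\sigma}}\,dx,\\
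\langle(L+\zeta^2)^\sigma F,F\rangle&\geq B_{n,\sigma}\,y^{2\sigma}\int_X\frac{|F(x)|^2}{(y^2+|x|^2)^{2\sigma}}\,dx.
\end{align*}
Both constants are sharp, the second among constants independent of $y$.
\end{thm}

Our last topic is the limiting case $\zeta=0$. Let $\cH_\sigma(X)$ and $\cH'_\sigma(X)$ be the largest constants such that, for all $F\in H^\sigma(X)$ and $y>0$,
\[
\langle L^\sigma F,F\rangle\geq\cH_\sigma(X)\int_X\frac{|F(x)|^2}{|x|^{2\sigma}}\,dx,\qquad
\langle L^\sigma F,F\rangle\geq\cH'_\sigma(X)\int_X\frac{y^{2\sigma}|F(x)|^2}{(y^2+|x|^2)^{2\sigma}}\,dx.
\]
For an indivisible root $\alpha$ write $M_\alpha=m_\alpha+m_{2\alpha}$, and put
\[
N=\min\{n,\nu\},\qquad d_X=l+\sum_{\alpha\in\Sigma_0^+}\min\{M_\alpha,2\}\leq N.
\]
We call $X$ \emph{unmixed} if $d_X=N$. This means that either all $M_\alpha\leq2$ or all $M_\alpha\geq2$.

\begin{thm}\label{thm-S}
Let $0<\sigma<N/2$.
\begin{enumerate}
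\item If $X$ is unmixed, then $\cH_\sigma(X)=C_{N,\sigma}$ and $\cH'_\sigma(X)=B_{N,\sigma}$.
\item For every $X$ we have $\cH_\sigma(X)\leq C_{N,\sigma}$ and $\cH'_\sigma(X)\leq B_{N,\sigma}$. If $\sigma<d_X/2$, then $\cH_\sigma(X)\geq C_{d_X,\sigma}$ and $\cH'_\sigma(X)\geq B_{d_X,\sigma}$.
\item If $\cH_\sigma(X)<C_{N,\sigma}$, then $\cH_\sigma(X)$ is attained in the completion of $H^\sigma(X)$ for the norm $\|L^{\sigma/2}F\|_{L^2(X)}$.
\end{enumerate}
\end{thm}

All spaces of rank one are unmixed, as are those with $G$ complex or split. For instance, $\cH_\sigma(X)=C_{3,\sigma}$ on every rank one space of dimension $n\geq3$. By the table of multiplicities in \cite[Ch. X]{H1}, the only irreducible spaces that are mixed belong to the groups
\[
SO_0(p,q)\ \ (p\geq2,\ q\geq p+3),\quad SO^*(4p)\ \ (p\geq2),\quad E_{7(-5)},\quad E_{7(-25)},\quad E_{8(-24)}.
\]
Theorems \ref{thm-KRZ} and \ref{thm-S} suggest that $\cH_\sigma(X)=C_{N,\sigma}$ on every $X$. This is false, for every value of $\sigma$.

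\begin{thm}\label{thm-C}
Let $X_0=SO_0(2,5)/(SO(2)\times SO(5))$, for which $n=\nu=10$. Then
\[
9\leq\cH_1(X_0)<16=C_{10,1}.
\]
Moreover, for each $\sigma>0$, the product $X_0^j$ satisfies $\cH_\sigma(X_0^j)<C_{10j,\sigma}$ for all large $j$.
\end{thm}

We do not determine $\cH_\sigma(X)$ on the mixed spaces, nor on which of them it equals $C_{N,\sigma}$.

Some ideas in the proofs have earlier sources. Building Hardy weights from time integrals of a heat kernel is the method of Bogdan, Dyda and Kim \cite{BDK}, and related constructions appear in \cite{BP,HKP1}. We apply it to the Green kernel of $(-\Delta)^\sigma-|\rho|^{2\sigma}$, which is positive even for $\sigma>1$. Theorems \ref{thm-E} and \ref{thm-S} rest on a heat kernel comparison in the manner of Cheeger and Yau \cite{CY}. It uses a higher rank version of the conjugation by the volume density found in \cite{BGG,FP}.

\section{Preliminaries}

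We collect the facts about symmetric spaces that will be needed. General references are \cite{H1,H2,AJ}.

\subsection{Notations}
Write $X=G/K$, where $G$ is a connected noncompact semisimple Lie group with finite centre and $K$ is a maximal compact subgroup. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. The Killing form defines the metric of $X$. We write $dx$ for the Riemannian measure, $o=eK$, and $|x|=\dist(x,o)$.

Fix a maximal abelian subspace $\fa\subset\mathfrak p$, of dimension $l$, with Weyl group $W$ and positive chamber $\fa_+$. Let $\Sigma^+$ be the set of positive roots and $\Sigma_0^+$ the subset of indivisible ones. The multiplicity of $\alpha$ is $m_\alpha$, with $m_{2\alpha}=0$ if $2\alpha$ is not a root. Then
\[
\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad n=l+\sum_{\alpha\in\Sigma_0^+}M_\alpha,\qquad \nu=l+2|\Sigma_0^+|\geq3.
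\]
Each $x\in X$ equals $k\exp(x^+)\cdot o$ for some $k\in K$ and a unique $x^+\in\overline{\fa_+}$, and $|x|=|x^+|$. The open set $X'=\{x:x^+\in\fa_+\}$ has full measure. We regard $K$-invariant functions as functions of $H=x^+$. For such functions, $dx$ is a constant multiple of $J(H)\,dH$, where
\[
J(H)=\prod_{\alpha\in\Sigma^+}(\sinh\alpha(H))^{m_\alpha},
\]
and $\Delta=\Delta_\fa+\nabla\log J\cdot\nabla$ on $\fa_+$. By \cite[Part I, Theorem 2.1.1]{HS}, on $K$-invariant functions
\begin{equation}\label{radial}
J^{1/2}\,L\,J^{-1/2}=-\Delta_\fa+\sum_{\alpha\in\Sigma^+}\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}{4\sinh^2\alpha(H)}.
\end{equation}
We write $f\lesssim g$ if $f\leq Cg$, and $f\asymp g$ if also $g\lesssim f$. We write $f\sim g$ if $f/g\to1$.

\subsection{Spherical functions}
The spherical functions $\phi_\lambda$, $\lambda\in\fa^*$, satisfy $L\phi_\lambda=|\lambda|^2\phi_\lambda$, $|\phi_\lambda|\leq\phi_0$ and $\phi_\lambda(o)=1$. They also satisfy the product formula
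\[
\int_K\phi_\lambda(g_1kg_2)\,dk=\phi_\lambda(g_1)\phi_\lambda(g_2).
\]
By \cite[Proposition 2.2.12]{AJ},
\begin{equation}\label{phi0}
\phi_0(H)\asymp e^{-\rho(H)}\prod_{\alpha\in\Sigma_0^+}(1+\alpha(H)),
\end{equation}
and $\phi_0(H)\sim c\,e^{-\rho(H)}\prod_{\alpha\in\Sigma_0^+}\alpha(H)$ as $\min_{\alpha\in\Sigma^+}\alpha(H)\to\infty$, with $c>0$. Let $S(r)$ be the integral of $\phi_0^2$ over the sphere $\{|x|=r\}$. Polar coordinates in $\fa$ and dominated convergence give positive constants $s_0,s_\infty$ such that
\begin{equation}\label{S}
S(r)\sim s_0\,r^{n-1}\quad(r\to0),\qquad S(r)\sim s_\infty\,r^{\nu-1}\quad(r\to\infty).
\end{equation}

\subsection{Function spaces on $X$}
Functions of $L$ are defined by the spectral theorem. The Sobolev space $H^\sigma(X)$ is the domain of $(-\Delta)^{\sigma/2}$. For a nonnegative self-adjoint operator $\cA$, the expression $\langle\cA F,F\rangle$ stands for $\|\cA^{1/2}F\|^2_{L^2(X)}$.

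\subsection{Heat kernel on $X$}
Let $p_t(x,z)>0$ be the kernel of $e^{-tL}$ and put $p_t(x)=p_t(x,o)$. Thus $e^{-t|\rho|^2}p_t$ is the usual heat kernel. We have
\begin{equation}\label{inv}
p_t(x)=c_X\int_{\fa^*}e^{-t|\lambda|^2}\phi_\lambda(x)\,|{\bf c}(\lambda)|^{-2}d\lambda,\qquad \int_Xp_t\,\phi_0\,dx=1,
\end{equation}
where ${\bf c}$ is Harish-Chandra's function. The global estimate of \cite{AJ,AO} is
\[
p_t(x)\asymp t^{-n/2}\phi_0(x)\,e^{-|x|^2/4t}\prod_{\alpha\in\Sigma_0^+}\left(1+t+\alpha(x^+)\right)^{M_\alpha/2-1}.
\]
Absorbing powers of $1+|x|/\sqrt t$ in the Gaussian, we get for all $x\in X$
\begin{equation}\label{gauss}
p_t(x)\lesssim\phi_0(x)\,e^{-|x|^2/8t}\times\begin{cases}t^{-n/2},&t\leq1,\\ t^{-\nu/2},&t\geq1.\end{cases}
\end{equation}
We also use two asymptotic formulas. The first is the standard local one,
\begin{equation}\label{small}
p_t(x)\sim(4\pi t)^{-n/2}e^{-|x|^2/4t}\qquad\text{as }t\to0,\ |x|=O(\sqrt t).
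\end{equation}
The second is a special case of \cite[Theorem 5.1.1]{AJ}; see also \cite[Section 2.3]{APZ}. There is $\kappa>0$ such that
\begin{equation}\label{large}
p_t(x)\sim\kappa\,t^{-\nu/2}\phi_0(x)\,e^{-|x|^2/4t}
\end{equation}
as $t\to\infty$ with $|x|=O(\sqrt t)$ and $\min_{\alpha\in\Sigma^+}\alpha(x^+)\to\infty$.

\section{Kernel estimates}

We need \eqref{large} up to the walls of the chamber. For completeness we derive this from the statement above, using the ground state process studied in \cite{ABJ}.

\begin{lem}\label{lem-wall}
For each $T>0$, formula \eqref{large} holds uniformly on $\{|x|\leq T\sqrt t\}$ as $t\to\infty$.
\end{lem}

\begin{proof}
By \eqref{gauss}, the function $q_t=t^{\nu/2}p_t/\phi_0$ is bounded uniformly in $t\geq1$. Fix $0<\epsilon<1/2$, let $s=\epsilon t\geq1$, and let $|x|\leq T\sqrt t$. Consider the measure
\[
d\mathbb P(z)=\phi_0(x)^{-1}p_s(x,z)\phi_0(z)\,dz.
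\]
By the product formula, $\dist(x,z)$ has the same distribution under $\mathbb P$ as $|z|$ has under $p_s\phi_0\,dz$. In particular $\mathbb P$ is a probability measure. By \eqref{gauss} and \eqref{S} we have $\int\dist(x,z)^2d\mathbb P\lesssim s$, and therefore
\[
\mathbb P\{\dist(x,z)>\epsilon^{1/4}\sqrt t\}\lesssim\epsilon^{1/2}.
\]
Next, \eqref{inv}, the product formula and $|\phi_\lambda|\leq\phi_0$ give
\[
\int_Kp_s(x,kz)\,dk\leq p_s(o)\phi_0(x)\phi_0(z).
\]
Apply this to the $K$-invariant set
\[
E=\Big\{z:|z|\leq(T+1)\sqrt t,\ \min_{\alpha\in\Sigma^+}\alpha(z^+)\leq t^{1/4}\Big\}.
\]
Using \eqref{phi0}, we find
\[
\mathbb P(E)\leq p_s(o)\int_E\phi_0^2\,dz\lesssim(\epsilon t)^{-\nu/2}\,t^{\nu/2-1/4},
\]
which tends to $0$ as $t\to\infty$. If $z\notin E$ and $\dist(x,z)\leq\epsilon^{1/4}\sqrt t$, then \eqref{large} yields
\[
q_{t-s}(z)=\kappa e^{-|x|^2/4t}+O(\epsilon^{1/4})+o(1).
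\]
By the semigroup property, $q_t(x)=(1-\epsilon)^{-\nu/2}\int q_{t-s}\,d\mathbb P$. Hence
\[
\limsup_{t\to\infty}\ \sup_{|x|\leq T\sqrt t}\big|q_t(x)-\kappa e^{-|x|^2/4t}\big|\lesssim\epsilon^{1/4},
\]
and we let $\epsilon\to0$.
\end{proof}

We say that a positive continuous function $\omega$ on $(0,\infty)$ has \emph{type} $(a,b)$ if
\[
\omega(t)\sim\omega_0t^{a-1}\quad(t\to0),\qquad\omega(t)\sim\omega_\infty t^{b-1}\quad(t\to\infty),
\]
for some $\omega_0,\omega_\infty>0$. For $y\geq0$ we define
\[
P_y[\omega](x)=\int_0^\infty p_t(x)\,e^{-y^2/4t}\,\omega(t)\,dt.
\]
The next result is an asymptotic counterpart of the two-sided Poisson kernel estimates in \cite{BP}, for the operator $L$.

\begin{thm}\label{thm-kernel}
Let $\omega$ have type $(a,b)$ with $b<\nu/2$, and put $R=(|x|^2+y^2)^{1/2}$. Then $P_y[\omega](x)$ is positive and continuous on $\{R>0\}$, and
\begin{equation}\label{Pinf}
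P_y[\omega](x)\sim\kappa\,\omega_\infty4^{\nu/2-b}\,\Gamma\left(\tfrac\nu2-b\right)R^{2b-\nu}\phi_0(x)\qquad(R\to\infty).
\end{equation}
If $a<n/2$, then
\begin{equation}\label{P0}
P_y[\omega](x)\sim(4\pi)^{-n/2}\omega_0\,4^{n/2-a}\,\Gamma\left(\tfrac n2-a\right)R^{2a-n}\qquad(R\to0).
\end{equation}
If $a>n/2$, then $P_0[\omega]$ is continuous on all of $X$.
\end{thm}

\begin{proof}
The continuity statements follow from \eqref{gauss}. Let $R\to\infty$. By \eqref{gauss}, the integral over $t\leq1$ is $O(e^{-R^2/16}\phi_0(x))$. In the integral over $t\geq1$, substitute $t=R^2s$ and divide by $R^{2b-\nu}\phi_0(x)$. By Lemma \ref{lem-wall}, the new integrand tends to $\kappa\,\omega_\infty s^{b-1-\nu/2}e^{-1/4s}$ for each $s>0$. By \eqref{gauss}, it is dominated by a multiple of $s^{b-1-\nu/2}e^{-1/8s}$. This proves \eqref{Pinf}, because
\[
\int_0^\infty s^{-\beta-1}e^{-1/4s}\,ds=4^\beta\,\Gamma(\beta),\qquad\beta>0.
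\]
When $R\to0$, the integral over $t\geq1$ stays bounded. The same substitution in the integral over $t\leq1$, with \eqref{small} in place of Lemma \ref{lem-wall}, gives \eqref{P0}.
\end{proof}

For functions on $(0,\infty)$ we write $(g*\omega)(t)=\int_0^tg(s)\omega(t-s)\,ds$.

\begin{lem}\label{lem-conv}
Let $g$ have type $(a',b')$ and $\omega$ have type $(a,b)$, with all four exponents positive. Then $g*\omega$ has type $(a+a',b+b')$, and
\[
(g*\omega)_0=g_0\,\omega_0\frac{\Gamma(a)\Gamma(a')}{\Gamma(a+a')},\qquad(g*\omega)_\infty=g_\infty\,\omega_\infty\frac{\Gamma(b)\Gamma(b')}{\Gamma(b+b')}.
\]
\end{lem}

\begin{proof}
Write $(g*\omega)(t)=t\int_0^1g(ts)\,\omega(t-ts)\,ds$. Dominated convergence gives the continuity and the behaviour at $0$. As $t\to\infty$, the part where $ts<1$ or $t-ts<1$ contributes $O(t^{b-1}+t^{b'-1})=o(t^{b+b'-1})$. Dominated convergence applies to the rest.
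\end{proof}

\section{Optimal Poincar\'e-Hardy inequalities}

In this section we prove Theorem \ref{thm-PH}, together with its analogue for $L^\sigma$. Let $\sigma>0$ and $\zeta\geq0$. We consider the operators $\cA=\Phi(L)$, where $\Phi(s)$ is either $(s+\zeta^2)^\sigma$ or $(s+\zeta^2)^\sigma-\zeta^{2\sigma}$. In both cases
\[
\frac1{\Phi(s)}=\int_0^\infty g(t)e^{-st}\,dt,\qquad s>0,
\]
with a positive function $g$. In the first case $g(t)=e^{-\zeta^2t}t^{\sigma-1}/\Gamma(\sigma)$. In the second case, expanding $1/\Phi$ in a geometric series gives
\begin{equation}\label{def-g}
g(t)=e^{-\zeta^2t}\sum_{j=1}^\infty\frac{\zeta^{2\sigma(j-1)}\,t^{\sigma j-1}}{\Gamma(\sigma j)}.
\end{equation}
Let $\cG(x,z)=\int_0^\infty g(t)p_t(x,z)\,dt$. We use the same letter for the integral operator with this kernel, acting on nonnegative functions. By the spectral theorem,
\[
\|\cA^{-1/2}v\|^2_{L^2(X)}\leq\langle\cG|v|,|v|\rangle,\qquad v\in L^2(X),
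\]
with equality if $v\geq0$. The semigroup property and Tonelli's theorem give
\begin{equation}\label{GP}
\cG P_0[\omega]=P_0[g*\omega].
\end{equation}

We call a measurable function $w:X\to[0,\infty)$ \emph{admissible} for $\cA$ if
\[
\langle\cA F,F\rangle\geq\int_Xw|F|^2\,dx\qquad\text{for all }F\in H^\sigma(X).
\]
The following lemma combines the Birman-Schwinger principle with Schur's test. It holds, with the same proof, for $(-\Delta_{\R^n})^\sigma$.

\begin{lem}\label{lem-BS}
A weight $w$ is admissible if and only if
\begin{equation}\label{dual}
\langle\cG v,v\rangle\leq\int_{\{v>0\}}\frac{v^2}{w}\,dx
\end{equation}
for all bounded, compactly supported $v\geq0$. In that case \eqref{dual} holds for all measurable $v\geq0$. Moreover, $w$ is admissible if there is a function $u$ with $0<u<\infty$ and $w\,\cG u\leq u$ almost everywhere.
\end{lem}

\begin{proof}
Let $w$ be admissible, let $0\leq v\in L^2(X)$, and put $F=(\cA+\epsilon)^{-1}v$. Denote the right side of \eqref{dual} by $I$, and assume that it is finite. Then
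\[
\langle F,v\rangle^2\leq I\int_Xw|F|^2\,dx\leq I\,\langle\cA F,F\rangle\leq I\,\langle F,v\rangle.
\]
Letting $\epsilon\to0$ gives \eqref{dual}. Monotone convergence extends it to all $v\geq0$.

Conversely, assume \eqref{dual} and let $F\in H^\sigma(X)$. Let $w_j$ equal $w$ on the set where $w$, $|F|$ and $|x|$ are all at most $j$, and zero elsewhere. With $v=w_jF$ we get
\[
\int_Xw_j|F|^2\,dx\leq\|\cA^{1/2}F\|_{L^2}\|\cA^{-1/2}v\|_{L^2}\leq\|\cA^{1/2}F\|_{L^2}\Big(\int_Xw_j|F|^2\,dx\Big)^{1/2}.
\]
Letting $j\to\infty$ shows that $w$ is admissible.

Finally, we have
\[
2v(x)v(z)\leq v(x)^2\frac{u(z)}{u(x)}+v(z)^2\frac{u(x)}{u(z)}.
\]
Since $\cG$ is symmetric, it follows that $\langle\cG v,v\rangle\leq\int v^2(\cG u)/u\,dx$. This gives the last assertion.
\end{proof}

For the rest of this section let $\cA=(L+\zeta^2)^\sigma-\zeta^{2\sigma}$, and assume $\sigma<\nu/2$ if $\zeta=0$. Put
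\[
(\tau,\gamma)=\begin{cases}(1,\ \sigma\zeta^{2\sigma-2}),&\zeta>0,\\ (\sigma,\ 1),&\zeta=0.\end{cases}
\]
Note that $\tau<\nu/2$. The function \eqref{def-g} has type $(\sigma,\tau)$, with
\[
g_0=\frac1{\Gamma(\sigma)},\qquad g_\infty=\frac1{\gamma\,\Gamma(\tau)}.
\]
This is clear for $\zeta=0$. For $\zeta>0$ we have $g(t)=e^{-\zeta^2t}t^{\sigma-1}E_{\sigma,\sigma}((\zeta^2t)^\sigma)$, and the Mittag-Leffler function satisfies $E_{\sigma,\sigma}(\xi^\sigma)\sim\sigma^{-1}\xi^{1-\sigma}e^\xi$ as $\xi\to+\infty$ \cite[Section 18.1]{E}.

We now define the weight. Let
\[
a=\begin{cases}(n-2\sigma)/4,&\sigma<n/2,\\ n,&\sigma\geq n/2,\end{cases}\qquad b=\frac{\nu-2\tau}4,\qquad\omega(t)=t^{a-1}(1+t)^{b-a},
\]
and
\begin{equation}\label{def-W}
\cW(x)=\frac{\int_0^\infty p_t(x)\,\omega(t)\,dt}{\int_0^\infty p_t(x)\,(g*\omega)(t)\,dt}.
\end{equation}

\begin{thm}\label{thm-W}
The weight $\cW$ is positive and continuous on $X\setminus\{o\}$, and it is admissible for $\cA$. Moreover:
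\begin{enumerate}
\item $\cW(x)\sim\gamma\,C_{\nu,\tau}|x|^{-2\tau}$ as $|x|\to\infty$. If $\sigma<n/2$, then $\cW(x)\sim C_{n,\sigma}|x|^{-2\sigma}$ as $x\to o$. Otherwise $\cW$ is bounded.
\item Every admissible $w\geq\cW$ equals $\cW$ almost everywhere.
\item Let $\epsilon>0$. No admissible $w$ satisfies $w\geq(1+\epsilon)\cW$ outside a compact set or, when $\sigma<n/2$, near $o$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $u=P_0[\omega]$ and $U=P_0[g*\omega]$. By \eqref{GP} we have $U=\cG u$, and $\cW=u/U$. By Lemma \ref{lem-conv}, $g*\omega$ has type $(a+\sigma,b+\tau)$, with
\[
(g*\omega)_0=\frac{\Gamma(a)}{\Gamma(a+\sigma)},\qquad(g*\omega)_\infty=\frac{\Gamma(b)}{\gamma\,\Gamma(b+\tau)}.
\]
Since $b+\tau=\nu/2-b<\nu/2$, Theorem \ref{thm-kernel} applies to both $u$ and $U$. Thus $\cW$ is positive and continuous away from $o$, and it is admissible by Lemma \ref{lem-BS}. From \eqref{Pinf},
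\[
\cW(x)\sim\gamma\,4^\tau\,\frac{\Gamma(b+\tau)}{\Gamma(b)}\,\frac{\Gamma(\nu/2-b)}{\Gamma(\nu/2-b-\tau)}\,|x|^{-2\tau}=\gamma\,C_{\nu,\tau}|x|^{-2\tau}.
\]
If $\sigma<n/2$, then $a+\sigma=n/2-a$, and \eqref{P0} gives the behaviour at $o$ in the same way. If $\sigma\geq n/2$, then $u$ and $U$ are positive and continuous on $X$. This proves (1).

To prove (2) and (3), we set $d\mu=uU\,dx$ and
\[
\Lambda(x)=\begin{cases}\log|x|,&\sigma<n/2,\\ \log(1+|x|),&\sigma\geq n/2.\end{cases}
\]
By Theorem \ref{thm-kernel}, $uU\asymp|x|^{-\nu}\phi_0^2$ for $|x|\geq1$. If $\sigma<n/2$, then also $uU\asymp|x|^{-n}$ for $|x|\leq1$. Hence \eqref{S} gives
\begin{equation}\label{mu}
\mu\{j\leq\Lambda\leq j+1\}\asymp1,
\end{equation}
for all integers $j$ if $\sigma<n/2$, and for all integers $j\geq0$ otherwise.

We claim that
\begin{equation}\label{moment}
\int_X\cG(x,z)\,u(z)\,(\Lambda(x)-\Lambda(z))^2\,dz\lesssim U(x).
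\end{equation}
Let $\omega_\pm=t^{\pm\eta}\omega$ if $\sigma<n/2$, and $\omega_\pm=(1+t)^{\pm\eta}\omega$ otherwise. For small $\eta>0$, the types of $\omega_\pm$ and $g*\omega_\pm$ satisfy the same strict inequalities as those of $\omega$ and $g*\omega$. So Theorem \ref{thm-kernel} and Lemma \ref{lem-conv} give
\[
P_0[\omega_\pm]\asymp e^{\pm2\eta\Lambda}u,\qquad P_0[g*\omega_\pm]\asymp e^{\pm2\eta\Lambda}U.
\]
By \eqref{GP}, it follows that $\cG(e^{\pm2\eta\Lambda}u)\lesssim e^{\pm2\eta\Lambda}U$. Since $\xi^2\lesssim e^{2\eta\xi}+e^{-2\eta\xi}$ on $\R$, this proves \eqref{moment}.

Let $\chi\geq0$ be a compactly supported Lipschitz function on $\R$, and put $v=u\,\chi(\Lambda)$. By the symmetry of $\cG$,
\[
\langle\cG v,v\rangle=\int_X\chi(\Lambda)^2\,d\mu-\mathcal E,
\]
where
\[
\mathcal E=\frac12\int_X\int_X\cG(x,z)u(x)u(z)\big(\chi(\Lambda(x))-\chi(\Lambda(z))\big)^2\,dx\,dz.
\]
The last integrand vanishes unless $\Lambda(x)$ or $\Lambda(z)$ lies in $\operatorname{supp}\chi$. Thus \eqref{moment} bounds $\mathcal E$ by a constant times $\|\chi'\|_\infty^2\,\mu\{\Lambda\in\operatorname{supp}\chi\}$.

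Now suppose that $w$ is admissible and that $w\geq\cW$ on $\{v>0\}$. On this set $v^2w^{-1}dx=\chi(\Lambda)^2\,\cW w^{-1}d\mu$, so \eqref{dual} gives
\begin{equation}\label{key}
\int_{\{v>0\}}\chi(\Lambda)^2\Big(1-\frac{\cW}{w}\Big)\,d\mu\leq\mathcal E\lesssim\|\chi'\|_\infty^2\,\mu\{\Lambda\in\operatorname{supp}\chi\}.
\end{equation}
Take $\chi(\xi)=(1-|\xi|/T)_+$. By \eqref{mu}, the right side is $O(1/T)$. Letting $T\to\infty$ and using Fatou's lemma, we obtain (2).

For (3), translate this $\chi$ so that its support is $[T,3T]$ or, for the statement near $o$, $[-3T,-T]$. The right side of \eqref{key} is still $O(1/T)$. If $w\geq(1+\epsilon)\cW$ on $\{v>0\}$, then by \eqref{mu} the left side is at least a constant times $\epsilon T/(1+\epsilon)$. This is impossible for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-PH}]
Apply Theorem \ref{thm-W} with $\zeta=|\rho|$. Then $\cA=(-\Delta)^\sigma-|\rho|^{2\sigma}$ and $\gamma\,C_{\nu,\tau}=\sigma|\rho|^{2\sigma-2}(\nu-2)^2/4$.
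\end{proof}

\section{Fractional Hardy inequalities with sharp constants}

Here we prove Theorems \ref{thm-E} and \ref{thm-S}. The lower bounds come from comparing the heat semigroup of $X$ with that of a Euclidean space. Given a $W$-invariant family of positive integers $k_\alpha$ indexed by the indivisible roots, put
\[
d=l+\sum_{\alpha\in\Sigma_0^+}k_\alpha,\qquad\psi(H)=J(H)^{-1/2}\prod_{\alpha\in\Sigma_0^+}\alpha(H)^{k_\alpha/2}.
\]
Then $\psi$ is a smooth positive $K$-invariant function on $X'$.

\begin{lem}\label{lem-psi}
\begin{enumerate}
\item If $k_\alpha=M_\alpha$, then $d=n$ and $(L+|\rho|^2/3)\psi\geq0$ on $X'$.
\item If $k_\alpha=\min\{M_\alpha,2\}$, then $d=d_X$ and $L\psi\geq0$ on $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi=J^{1/2}\psi$. Then
\[
\frac{\Delta_\fa\Pi}{\Pi}=\sum_{\alpha\in\Sigma_0^+}\frac{k_\alpha(k_\alpha-2)|\alpha|^2}{4\alpha(H)^2}+\sum_{\substack{\alpha,\beta\in\Sigma_0^+\\ \alpha\neq\beta}}\frac{k_\alpha k_\beta\langle\alpha,\beta\rangle}{4\alpha(H)\beta(H)}.
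\]
The second sum is zero. Indeed, its product with $\prod_{\alpha\in\Sigma_0^+}\alpha$ is a $W$-skew polynomial of degree less than $|\Sigma_0^+|$. In \eqref{radial} we combine the terms of $\alpha$ and $2\alpha$, using $4\sinh^{-2}(2\xi)=\sinh^{-2}\xi-\cosh^{-2}\xi$. This gives
\begin{equation}\label{Lpsi}
\frac{L\psi}{\psi}=\sum_{\alpha\in\Sigma_0^+}\frac{|\alpha|^2}4\left(\frac{M_\alpha(M_\alpha-2)}{\sinh^2\alpha(H)}-\frac{m_{2\alpha}(m_{2\alpha}-2)}{\cosh^2\alpha(H)}-\frac{k_\alpha(k_\alpha-2)}{\alpha(H)^2}\right).
\end{equation}
Recall that $0\leq\xi^{-2}-\sinh^{-2}\xi\leq1/3$ for $\xi>0$.

We first prove (2). If $M_\alpha=1$, then $m_{2\alpha}=0$, and the bracket is $\alpha(H)^{-2}-\sinh^{-2}\alpha(H)\geq0$. If $M_\alpha\geq2$, then $k_\alpha=2$ and $M_\alpha(M_\alpha-2)\geq\max\{0,m_{2\alpha}(m_{2\alpha}-2)\}$. So the bracket is again nonnegative.

For (1), put $\tilde m_\alpha=m_\alpha+2m_{2\alpha}$. Each bracket is at least
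\[
-\tfrac13\left(M_\alpha^2+3m_{2\alpha}^2\right)\geq-\tfrac13\tilde m_\alpha^2.
\]
It therefore suffices to show that
\begin{equation}\label{rho}
4|\rho|^2\geq\sum_{\alpha\in\Sigma_0^+}\tilde m_\alpha^2|\alpha|^2.
\end{equation}
Fix $\alpha\in\Sigma_0^+$, with reflection $s_\alpha$, and consider the sum $\langle2\rho,\alpha\rangle=\sum_{\beta\in\Sigma_0^+}\tilde m_\beta\langle\beta,\alpha\rangle$. The roots $\beta$ with $s_\alpha\beta>0$ are permuted by $s_\alpha$, so they contribute zero. The remaining roots include $\alpha$ and satisfy $\langle\beta,\alpha\rangle>0$. Hence $\langle2\rho,\alpha\rangle\geq\tilde m_\alpha|\alpha|^2$. Multiplying by $\tilde m_\alpha$ and summing over $\alpha$ gives \eqref{rho}.
\end{proof}

We identify functions on $(0,\infty)$ with radial functions on $\R^d$.

\begin{lem}\label{lem-comp}
Suppose that $(L+\zeta^2)\psi\geq0$ on $X'$. Then for every continuous $f\geq0$ on $(0,\infty)$ and every $t>0$,
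\[
e^{-t(L+\zeta^2)}\big(\psi\,f(|\cdot|)\big)(x)\leq\psi(x)\,\big(e^{t\Delta_{\R^d}}f\big)(|x|),\qquad x\in X'.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume $f\in C_c(0,\infty)$. Let $f_t=e^{t\Delta_{\R^d}}f$ and $\Psi(t,x)=\psi(x)f_t(|x|)$. With $r=|x|$, we have on $X'$
\[
\Delta r+2\nabla\log\psi\cdot\nabla r=\frac{l-1}r+\partial_r\log(J\psi^2)=\frac{d-1}r.
\]
Consequently
\[
(\partial_t+L+\zeta^2)\Psi=\psi\Big(\partial_t-\partial_r^2-\frac{d-1}r\partial_r\Big)f_t+f_t\,(L+\zeta^2)\psi\geq0.
\]
Thus $\Psi$ is a nonnegative supersolution on $(0,\infty)\times X'$, continuous up to $t=0$. By the parabolic maximum principle, it dominates the Dirichlet solution with initial value $\psi f$ on every smooth relatively compact open subset of $X'$. Exhausting $X'$, we get the desired inequality for the Dirichlet semigroup of $X'$.

It remains to see that this semigroup is the semigroup of $X$. For this it suffices that $C_c^\infty(X')$ be dense in $H^1(X)$. Choose a smooth function $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\epsilon>0$ put
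\[
\theta_\epsilon(H)=\prod_{\alpha\in\Sigma_0^+}\theta\left(\frac{\log\alpha(H)}{\log\epsilon}\right).
\]
On bounded sets $J(H)\lesssim\alpha(H)$ for each $\alpha\in\Sigma_0^+$. So the integral of $|\nabla\theta_\epsilon|^2$ over a fixed ball of $X$ is $O(1/|\log\epsilon|)$. For $F\in C_c^\infty(X)$ we conclude that $\theta_\epsilon F\in C_c^\infty(X')$ and $\theta_\epsilon F\to F$ in $H^1(X)$.
\end{proof}

\begin{cor}\label{cor-transfer}
Suppose that $(L+\zeta^2)\psi\geq0$ on $X'$ and $0<\sigma<d/2$. Then $w_{d,y}(|x|)$ is admissible for $(L+\zeta^2)^\sigma$, for every $y\geq0$.
\end{cor}

\begin{proof}
Let $f(r)=(y^2+r^2)^{-(d+2\sigma)/2}$ if $y>0$, and $f(r)=r^{-(d+2\sigma)/2}$ if $y=0$. The classical formulas for Riesz potentials that underlie \eqref{eucl} state that
\[
(-\Delta_{\R^d})^{-\sigma}f=f/w_{d,y}.
\]
Put $u=\psi f(|\cdot|)$. Integrating the inequality of Lemma \ref{lem-comp} against $t^{\sigma-1}dt/\Gamma(\sigma)$ gives $\cG u\leq u/w_{d,y}(|\cdot|)$ on $X'$. Now apply Lemma \ref{lem-BS}.
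\end{proof}

The next lemma gives the upper bounds coming from small scales.

\begin{lem}\label{lem-local}
Let $\zeta\geq0$, $0<\sigma<n/2$ and $c>0$. Suppose that $c\,w_{n,y}(|x|)$ is admissible for $(L+\zeta^2)^\sigma$, either for $y=0$ or for all $y>0$. Then $c\leq1$.
\end{lem}

\begin{proof}
Identify $\mathfrak p$ with $\R^n$, and let $\cG_0$ be the kernel of $(-\Delta_{\R^n})^{-\sigma}$. For $Y\neq Z$ in $\mathfrak p$, the distance between $\exp(\epsilon Y)\cdot o$ and $\exp(\epsilon Z)\cdot o$ is asymptotic to $\epsilon|Y-Z|$ as $\epsilon\to0$. The substitution $t=\epsilon^2s$, together with \eqref{small} and Fatou's lemma, gives
\[
\liminf_{\epsilon\to0}\epsilon^{n-2\sigma}\,\cG(\exp(\epsilon Y)\cdot o,\exp(\epsilon Z)\cdot o)\geq\cG_0(Y,Z).
\]
Let $v\geq0$ be bounded and compactly supported on $\mathfrak p$, and define $v_\epsilon(\exp Y\cdot o)=v(Y/\epsilon)$. Take $y=0$ in the first case and $y=1$ in the second. Apply \eqref{dual} to $v_\epsilon$ and the weight $c\,w_{n,\epsilon y}$, noting that $w_{n,\epsilon y}(\epsilon r)=\epsilon^{-2\sigma}w_{n,y}(r)$. After division by $\epsilon^{n+2\sigma}$, Fatou's lemma yields
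\[
\langle\cG_0v,v\rangle\leq\int_{\R^n}\frac{v(Y)^2}{c\,w_{n,y}(|Y|)}\,dY.
\]
By Lemma \ref{lem-BS}, the weight $c\,w_{n,y}$ is admissible on $\R^n$. The sharpness of \eqref{eucl} forces $c\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-E}]
The inequalities follow from Lemma \ref{lem-psi}(1) and Corollary \ref{cor-transfer}. Their sharpness is Lemma \ref{lem-local}.
\end{proof}

\begin{rem}
The fraction $1/3$ in Theorem \ref{thm-E} cannot be replaced by a smaller absolute constant. Consider the real hyperbolic space, rescaled to have curvature $-1$, so that $|\rho|^2=(n-1)^2/4$. Let $\psi=(r/\sinh r)^{(n-1)/2}$ and $F=\psi\,r^{1-n/2}\chi(r)$ with $\chi\in C_c^\infty(0,\infty)$. By \eqref{Lpsi}, the difference of the two sides of the homogeneous inequality for $\sigma=1$ is a positive multiple of
\[
\int_0^\infty\left[\chi'^2+\Big(\zeta^2-\frac{(n-1)(n-3)}4\Big(\frac1{r^2}-\frac1{\sinh^2r}\Big)\Big)\chi^2\right]r\,dr.
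\]
Let $\zeta^2=c|\rho|^2$ with $c<1/3$, and fix $\chi\neq0$ supported sufficiently close to $0$. Then this integral is negative for large $n$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-S}]
Part (1) follows from part (2). The lower bounds in (2) follow from Lemma \ref{lem-psi}(2) and Corollary \ref{cor-transfer}. Lemma \ref{lem-local} gives $\cH_\sigma(X)\leq C_{n,\sigma}$ and $\cH'_\sigma(X)\leq B_{n,\sigma}$. Theorem \ref{thm-W} with $\zeta=0$ gives $\cH_\sigma(X)\leq C_{\nu,\sigma}$.

We next show that $\cH'_\sigma(X)\leq B_{\nu,\sigma}$. The substitution $1/s=1/t+\xi$ gives
\[
\frac1{\Gamma(\sigma)}\int_0^t(t-s)^{\sigma-1}s^{-\sigma-1}e^{-y^2/4s}\,ds=\Big(\frac4{y^2}\Big)^\sigma t^{\sigma-1}e^{-y^2/4t}.
\]
Let $v=P_y[t^{-\sigma-1}]$, and let $\cG$ be the kernel of $L^{-\sigma}$. By \eqref{GP},
\[
\cG v=(4/y^2)^\sigma P_y[t^{\sigma-1}].
\]
This is the analogue for $L$ of the relation between Poisson kernels used in \cite{BP}. By \eqref{Pinf},
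\[
v/\cG v=(1+o(1))\,w_{\nu,y}(|x|)\qquad\text{as }y\to\infty,
\]
uniformly in $x\in X$. Also $v\,\cG v\lesssim(1+|x|)^{-2\nu}\phi_0^2$ for fixed $y$, so $\langle\cG v,v\rangle<\infty$ by \eqref{S}. Suppose that $c\,w_{\nu,y}$ is admissible for all $y>0$. Then \eqref{dual} gives $\langle\cG v,v\rangle\leq(1+o(1))\,c^{-1}\langle\cG v,v\rangle$, and hence $c\leq1$. This completes the proof of (2).

For (3), let $\mathcal D$ be the completion in the statement, and let $\cW$ be the weight of Theorem \ref{thm-W} for $\zeta=0$. Then $\cW\asymp|x|^{-2\sigma}$, so $Q(F)=\int_X|x|^{-2\sigma}|F|^2dx$ is a bounded form on $\mathcal D$. Its norm is $1/\cH_\sigma(X)$. By Theorem \ref{thm-W}(1), for each $\epsilon>0$ there are a compact annulus $E$ and a constant $C$ such that
\[
|x|^{-2\sigma}\leq\frac{1+\epsilon}{C_{N,\sigma}}\,\cW+C\,{\bf 1}_E.
\]
Consequently
\[
Q(F)\leq\frac{1+\epsilon}{C_{N,\sigma}}\,\|F\|^2_{\mathcal D}+C\int_E|F|^2\,dx.
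\]
By \eqref{P0}, $\cG(x,z)\lesssim\dist(x,z)^{2\sigma-n}$ on $E\times E$. So ${\bf 1}_E\cG{\bf 1}_E$ is compact on $L^2(X)$, which means that the restriction map $\mathcal D\to L^2(E)$ is compact. Hence the essential spectrum of the operator defined by $Q$ lies in $[0,1/C_{N,\sigma}]$. If $\cH_\sigma(X)<C_{N,\sigma}$, the top of its spectrum is therefore an eigenvalue.
\end{proof}

We record a version of \eqref{PH} with elementary weights.

\begin{cor}
Let $d_X\geq3$, $c=(d_X-2)^2/4$ and $F\in H^\sigma(X)$. Then
\begin{align*}
\langle(-\Delta)^\sigma F,F\rangle&\geq\int_X\Big(|\rho|^2+\frac c{|x|^2}\Big)^\sigma|F|^2\,dx,&&0<\sigma\leq1,\\
\langle(-\Delta)^\sigma F,F\rangle&\geq\int_X\Big(|\rho|^{2\sigma}+\sigma|\rho|^{2\sigma-2}\frac c{|x|^2}\Big)|F|^2\,dx,&&\sigma\geq1.
\end{align*}
If all $M_\alpha\geq2$, the constant $c$ is sharp in both inequalities.
\end{cor}

\begin{proof}
Theorem \ref{thm-S}(2) gives $L\geq c|x|^{-2}$. For $\sigma\leq1$, use the operator monotonicity of $s\mapsto s^\sigma$. For $\sigma\geq1$, use $(s+|\rho|^2)^\sigma\geq|\rho|^{2\sigma}+\sigma|\rho|^{2\sigma-2}s$. If all $M_\alpha\geq2$, then $d_X=\nu$, and the sharpness follows from Theorem \ref{thm-PH}(3).
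\end{proof}

\section{A space with mixed multiplicities}

We finish with the proof of Theorem \ref{thm-C}. The space $X_0$ has rank two. Its positive roots are $e_1\pm e_2$, with multiplicity $1$, and $e_1,e_2$, with multiplicity $3$. Here $e_1$ and $e_2$ are orthogonal and have equal length. Thus $n=\nu=10$ and $d_{X_0}=8$.

By \eqref{S}, the function $s(r)=r^{-9}S(r)$ is bounded, with limits $s_0$ at $0$ and $s_\infty$ at infinity. Put
\[
Z(t)=\int_{X_0}\phi_0(x)^2e^{-|x|^2/4t}\,dx.
\]
Then $t^{-5}Z(t)$ tends to $c\,s_0$ as $t\to0$ and to $c\,s_\infty$ as $t\to\infty$, where $c=\int_0^\infty r^9e^{-r^2/4}dr$.

\begin{lem}\label{lem-ratio}
We have $s_0/s_\infty=\pi^5/128>1$.
\end{lem}

\begin{proof}
We first note that $p_t(o)Z(t)\to1$ both as $t\to0$ and as $t\to\infty$. The first limit follows from \eqref{small}, since $Z(t)\sim(4\pi t)^5$. For the second, insert Lemma \ref{lem-wall} in the identity $\int p_t\phi_0\,dx=1$. By \eqref{gauss} and \eqref{S}, the region $|x|>T\sqrt t$ contributes an amount that tends to $0$ as $T\to\infty$, uniformly in $t\geq1$. It follows that
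\[
\frac{s_0}{s_\infty}=\frac{\lim_{t\to\infty}t^5p_t(o)}{\lim_{t\to0}t^5p_t(o)}.
\]
We compute this ratio from \eqref{inv}. For a reduced root system, the Gindikin-Karpelevich formula \cite[Ch. IV, Theorem 6.14]{H2} states that ${\bf c}(\lambda)$ is a constant multiple of
\[
\prod_{\alpha\in\Sigma^+}\frac{\Gamma(i\lambda_\alpha)}{\Gamma(i\lambda_\alpha+m_\alpha/2)},\qquad\lambda_\alpha=\frac{\langle\lambda,\alpha\rangle}{|\alpha|^2}.
\]
Write $\lambda=\lambda_1e_1+\lambda_2e_2$ and $\beta(\xi)=\xi\tanh\pi\xi$. Then $|{\bf c}(\lambda)|^{-2}$ is a constant multiple of
\[
D(\lambda)=\beta\Big(\frac{\lambda_1+\lambda_2}2\Big)\,\beta\Big(\frac{\lambda_1-\lambda_2}2\Big)\prod_{i=1}^2\Big(\lambda_i^2+\frac14\Big)\beta(\lambda_i).
\]
So $t^5p_t(o)$ is a constant multiple of $\int_{\fa^*}e^{-|\lambda|^2}t^4D(\lambda/\sqrt t)\,d\lambda$. The function $t^4D(\lambda/\sqrt t)$ is bounded by a polynomial in $|\lambda|$, uniformly in $t$. Its limits as $t\to0$ and as $t\to\infty$ are, respectively,
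\[
\frac14\,|\lambda_1^2-\lambda_2^2|\,|\lambda_1\lambda_2|^3\qquad\text{and}\qquad\frac{\pi^4}{256}\,(\lambda_1^2-\lambda_2^2)^2\lambda_1^2\lambda_2^2.
\]
Both are homogeneous of degree $8$. At $(\lambda_1,\lambda_2)=(\cos\vartheta,\sin\vartheta)$ they equal
\[
\frac1{32}|\cos2\vartheta|\,|\sin2\vartheta|^3\qquad\text{and}\qquad\frac{\pi^4}{1024}\cos^22\vartheta\,\sin^22\vartheta.
\]
Their means over the circle are $1/(64\pi)$ and $\pi^4/8192$. The second divided by the first is $\pi^5/128$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Theorem \ref{thm-S}(2) gives $\cH_1(X_0)\geq C_{8,1}=9$. Since $L\phi_0=0$, we have for real $f\in C_c^\infty(X_0)$
\begin{equation}\label{gs}
\langle L(\phi_0f),\phi_0f\rangle=\int_{X_0}\phi_0^2\,|\nabla f|^2\,dx.
\end{equation}
Fix $\chi_0\in C_c^\infty(\R)$ with $\chi_0(0)=1$. Put $\chi(r)=\chi_0(T^{-1}\log r)$ and $F=\phi_0\,|x|^{-4}\chi(|x|)$. By \eqref{gs},
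\begin{align*}
\langle LF,F\rangle-16\int_{X_0}\frac{F^2}{|x|^2}\,dx&=\int_0^\infty r\,\chi'(r)^2s(r)\,dr-4\int_0^\infty(\chi^2)'(r)\,s(r)\,dr\\
&=O(1/T)-4\int_\R(\chi_0^2)'(\xi)\,s(e^{T\xi})\,d\xi.
\end{align*}
As $T\to\infty$ this tends to $-4(s_0-s_\infty)$, which is negative by Lemma \ref{lem-ratio}. Hence $\cH_1(X_0)<16$.

We turn to the products. By Lemma \ref{lem-ratio}, the function $t^{-5}Z(t)$ is not nondecreasing. So $tZ'(t)/Z(t)<5$ for some $t>0$. For this $t$, the function $f=e^{-|x|^2/8t}$ satisfies
\[
\int\phi_0^2f^2\,dx=Z(t),\qquad\int\phi_0^2|\nabla f|^2\,dx=\frac{Z'(t)}4,\qquad\int|x|^2\phi_0^2f^2\,dx=4t^2Z'(t).
\]
We truncate $f$ smoothly, normalize, and use \eqref{gs}. This produces $F\in C_c^\infty(X_0)$ with $\|F\|_{L^2}=1$ and
\[
A_1A_2<25,\qquad\text{where }A_1=\langle LF,F\rangle,\quad A_2=\int_{X_0}|x|^2F^2\,dx.
\]
On $X_0^j$ let $F_j=F\otimes\dots\otimes F$. The shifted Laplacian of $X_0^j$ is the sum of the shifted Laplacians of the factors. Hence its spectral measure at $F_j$ is the law of a sum of $j$ independent, identically distributed, nonnegative random variables. These have mean $A_1$ and finite moments of all orders. The law of large numbers, which then holds in every $L^p$ with $p<\infty$, gives
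\[
\langle L^\sigma F_j,F_j\rangle\sim(jA_1)^\sigma\qquad(j\to\infty).
\]
By Jensen's inequality, $\int|x|^{-2\sigma}F_j^2\,dx\geq(jA_2)^{-\sigma}$. Therefore
\[
\cH_\sigma(X_0^j)\leq(1+o(1))\,(A_1A_2\,j^2)^\sigma.
\]
On the other hand, $C_{10j,\sigma}\sim(25j^2)^\sigma$ by Stirling's formula. Since $A_1A_2<25$, the theorem follows.
\end{proof}

\end{document}
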